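\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=1.25in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\d{\,{\rm d}}
\newcommand{\A}{{\bf A}}
\newcommand{\B}{{\bf B}}
\newcommand{\E}{{\bf E}}
\newcommand{\F}{{\bf F}}
\newcommand{\J}{{\bf J}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\U}{{\bf U}}
\newcommand{\V}{{\bf V}}
\newcommand{\W}{{\bf W}}
\newcommand{\X}{{\bf X}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bP}{{\bf P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf A short proof of global well-posedness for the
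time-dependent Ginzburg--Landau model in curved polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li and Yang on weak solutions
of the time-dependent Ginzburg--Landau equations in three-dimensional
curved polyhedra. It uses no embedding theorem for the magnetic
potential, no compact embedding and no fixed point theorem, and it works
in every bounded Lipschitz domain. For applied fields that vary in time,
the original statement needs an additional hypothesis. We show this by
an example, and prove the theorem under a condition that is both
necessary and sufficient. Static fields always satisfy it.
\end{abstract}

\section{Introduction}

In the Ginzburg--Landau theory of superconductivity \cite{GL,GE}, a
sample $\Omega\subset\mathbb R^3$ in an applied magnetic field $\bH$ is
described by a complex order parameter $\psi$ and a real magnetic
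potential $\A$. Put $D_\A=\frac i\kappa\nabla+\A$. In the Lorentz gauge,
where the electric potential is $-\nabla\cdot\A$, the time-dependent
Ginzburg--Landau equations (TDGL) read
\begin{align}
&\eta\,\partial_t\psi+D_\A^2\psi+(|\psi|^2-1)\psi
 -i\eta\kappa\,\psi\,\nabla\cdot\A=0,\label{PDE1}\\
&\partial_t\A+\nabla\times(\nabla\times\A)-\nabla(\nabla\cdot\A)
 +{\rm Re}(\psi^*D_\A\psi)=\nabla\times\bH.\label{PDE2}
\end{align}
Here $\eta,\kappa>0$ are constants and $^*$ is complex conjugation.
With ${\bf n}$ the outer normal, the boundary and initial conditions are
\begin{align}
&\nabla\psi\cdot{\bf n}=0,\quad \A\cdot{\bf n}=0,\quad
(\nabla\times\A-\bH)\times{\bf n}=0
&&\text{on }\partial\Omega\times(0,T),\label{bc}\\
&\psi(\cdot,0)=\psi_0,\quad \A(\cdot,0)=\A_0&&\text{in }\Omega.\label{init}
\end{align}

For smooth domains, well-posedness goes back to Chen, Hoffmann and Liang
\cite{CHL} and, in the zero electric potential gauge, to Du \cite{Du94}.
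Near a reentrant edge, the curl and divergence of $\A$ no longer control
its gradient. Nonconvex polygons were treated by Li and Zhang \cite{LZ},
and curved polyhedra by Li and Yang \cite{LY}. The proof in \cite{LY}
rests on the embedding
$\bH_{\rm n}({\rm curl},{\rm div})\hookrightarrow\bL^{3+\delta}$,
deduced from results of Birman and Solomyak \cite{BS} and of Jerison and
Kenig \cite{JK}. It also uses Weber's compactness theorem, a Galerkin
approximation solved by Schaefer's theorem, and the Aubin--Lions lemma.
Li \cite{Li} gave a second proof, for static fields, through the
convergence of a mixed finite element method. That proof requires a
discrete version of the same embedding.

Our proof avoids these tools. The troublesome term in the comparison of
two solutions is
$$
\int_\Omega|D_{\A_1}\psi_1|\,|\psi_1-\psi_2|\,|\A_1-\A_2|\d x .
$$
Instead of seeking better integrability for the last factor, we estimate
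the product of the first two in $L^2$. Since $|\psi|\le1$, testing
\eqref{PDE1} with $w^2\psi$ gives
$$
\|wD_\A\psi\|_{L^2}\le C(1+\|\partial_t\psi\|_{L^2})\|w\|_{H^1},
$$
and we take $w=|\psi_1-\psi_2|$. The potentials then enter the comparison
only through $\|\A_1-\A_2\|_{L^2}$. The resulting inequality shows that
the solutions of a linear time-stepping scheme form a Cauchy sequence,
and it also gives uniqueness.

Several ingredients have precedents. The test function $w^2\psi$ is that
of Caccioppoli's inequality, and Hardy inequalities have been used to
prove uniqueness for the harmonic map flow \cite{Wang}. Cauchy estimates
for time discretizations belong to Rothe's method \cite{Kacur}.
Monotonicity up to an error that depends on the size of the right-hand
side is the theme of \cite{DMT}. Decoupled schemes for the TDGL appear in
\cite{Li,GHX}; our explicit cubic term and the restriction
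$\tau\le\eta/2$ are as in \cite{GHX}. Subtracting a potential that
carries the applied field is a device used in \cite{FKT}.

One correction to the statement is unavoidable. The theorem of \cite{LY},
which we quote from the arXiv version, allows every divergence-free
$\bH\in L^\infty(0,T;\bL^2)\cap L^2(0,T;\bH({\rm curl}))$. However, the
energy identity in its proof has no term $\partial_t\bH$, so it applies to
static fields. In the stated generality the existence assertion is false
(Proposition \ref{Counter}). We prove uniqueness for all these fields,
and existence for every field for which it is true.

\section{Main results}

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, for example
a curved polyhedron. We write $L^p,H^1$ for spaces of real functions on
$\Omega$, $\cL^p,\cH^1$ for their complex counterparts, and
$\bL^2=(L^2)^3$. The $L^2$ norm is $\|\cdot\|$, and
$\ip fg={\rm Re}\int_\Omega f\cdot g^*\d x$. Set
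\begin{align*}
&\bH({\rm curl})=\{\ba\in\bL^2:\nabla\times\ba\in\bL^2\},\\
&\V=\bH_{\rm n}({\rm curl},{\rm div})
=\{\ba\in\bH({\rm curl}):\nabla\cdot\ba\in L^2,\
\ba\cdot{\bf n}=0\text{ on }\partial\Omega\},\\
&b(\A,\ba)=\ip{\nabla\times\A}{\nabla\times\ba}
+\ip{\nabla\cdot\A}{\nabla\cdot\ba},\qquad
\|\ba\|_\V^2=\|\ba\|^2+b(\ba,\ba),\\
&\X=H^1(0,T;\bL^2)\cap L^\infty(0,T;\V).
\end{align*}
The condition $\ba\cdot{\bf n}=0$ means that
$\ip{\ba}{\nabla q}=-\ip{\nabla\cdot\ba}{q}$ for all $q\in H^1$.
A field $\A\in\X$ is continuous in time with values in $\bL^2$, so
$\|\A(t)\|_\V\le\|\A\|_\X$ for every $t\in[0,T]$. We abbreviate
$G(z)=(1-|z|^2)z$, a Lipschitz function on the unit disc.

\begin{definition}\label{Def}
{\bf(Weak solution)}
A weak solution of \eqref{PDE1}--\eqref{init} is a pair $(\psi,\A)$
that satisfies \eqref{init}, has the regularity
\begin{align}
&\psi\in H^1(0,T;\cL^2)\cap L^\infty(0,T;\cH^1),\qquad
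|\psi|\le1\text{ a.e.},\qquad \A\in\X,\label{reg1}\\
&\nabla\times\A\in L^2(0,T;\bH({\rm curl})),\qquad
\nabla\cdot\A\in L^2(0,T;H^1),\label{reg2}
\end{align}
and obeys, for all $\varphi\in L^2(0,T;\cH^1)$ and $\ba\in L^2(0,T;\V)$,
\begin{align}
&\int_0^T\Big[\ip{\eta\partial_t\psi-G(\psi)
-i\eta\kappa\psi\nabla\cdot\A}{\varphi}
+\ip{D_\A\psi}{D_\A\varphi}\Big]\d t=0,\label{V1}\\
&\int_0^T\Big[\ip{\partial_t\A+{\rm Re}(\psi^*D_\A\psi)}{\ba}
+b(\A,\ba)-\ip{\bH}{\nabla\times\ba}\Big]\d t=0.\label{V2}
\end{align}
\end{definition}

This is the definition of \cite{LY}. Taking real parts loses nothing,
because $\varphi$ can be replaced by $i\varphi$.

\begin{theorem}\label{Main}
{\bf(Global well-posedness of the TDGL)}
Let $T>0$, $\psi_0\in\cH^1$ with $|\psi_0|\le1$ a.e., $\A_0\in\V$ and
$\bH\in L^2(0,T;\bH({\rm curl}))$.
\begin{enumerate}
\item[\rm(i)] If $\bH$ is independent of time, then
\eqref{PDE1}--\eqref{init} has a unique weak solution. The same holds if
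$\bH\in H^1(0,T;\bL^2)$, or if $\bH\times{\bf n}=0$ on $\partial\Omega$.
\item[\rm(ii)] In general there is at most one weak solution. It exists
if and only if the linear problem
\begin{equation}\label{Normal}
\ip{\partial_t\B}{\ba}+b(\B,\ba)=\ip{\bH}{\nabla\times\ba}
\quad(\ba\in\V,\ \text{a.e. }t),\qquad \B(0)=\A_0,
\end{equation}
has a solution $\B\in\X$.
\end{enumerate}
\end{theorem}

Problem \eqref{Normal} is the TDGL in the normal state $\psi\equiv0$.
Its solvability in $\X$ does not follow from the hypotheses of \cite{LY}.

\begin{proposition}\label{Counter}
Let $\bH_0$ be a constant unit vector. For every $\Omega$ and $T$ there
is $h\in C[0,T]$ such that \eqref{PDE1}--\eqref{init} with
$\bH=h(t)\bH_0$ has no weak solution, whatever the initial data.
\end{proposition}

The theorem is proved in Section \ref{SecProof}. The proposition, which
that proof does not use, is proved in Section \ref{SecCounter}.

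\section{Proof of Theorem \ref{Main}}\label{SecProof}

We first study the elliptic part of \eqref{PDE1} at a fixed time. We then
construct approximating solutions and compare them with one another.
Constants $C$ may depend on $\Omega,T,\eta,\kappa$ and the data, but
never on the time step. In Lemmas \ref{Cacc} and \ref{Comp} they depend
only on $\Omega,\eta,\kappa$.

\subsection{Some preliminary lemmas}

The form $b$ is symmetric, nonnegative, closed and densely defined in
$\bL^2$. The following is the classical energy estimate for such forms,
obtained by testing with $\partial_t\U$; see \cite[Theorem 3.6]{Brezis}.

\begin{lemma}\label{Lin}
For $\U_0\in\V$ and $\F\in L^2(0,T;\bL^2)$ there is a unique $\U\in\X$
with $\U(0)=\U_0$ and $\ip{\partial_t\U}{\ba}+b(\U,\ba)=\ip{\F}{\ba}$
for all $\ba\in\V$ and a.e.\ $t$. It satisfies
$\|\U\|_\X\le C(\|\U_0\|_\V+\|\F\|_{L^2(0,T;\bL^2)})$.
\end{lemma}

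For $\varphi\in W^{1,1}(\Omega;\mathbb C)$ and real $\A$, the chain rule
gives the diamagnetic inequality (compare \cite[Theorem 7.21]{LL}):
\begin{equation}\label{dia}
|\varphi|\,\nabla|\varphi|=\kappa\,{\rm Im}(\varphi^*D_\A\varphi),
\qquad\text{hence}\qquad
\big|\nabla|\varphi|\big|\le\kappa|D_\A\varphi|\quad\text{a.e.}
\end{equation}
Call a triple $(\psi,\A,f)\in\cH^1\times\V\times\cL^2$ \emph{admissible}
if $|\psi|\le1$ a.e.\ and
\begin{equation}\label{Ell}
\ip{D_\A\psi}{D_\A\varphi}-\eta\kappa\ip{i\psi\nabla\cdot\A}{\varphi}
=\ip f\varphi\qquad\text{for all }\varphi\in\cH^1\cap\cL^\infty.
\end{equation}
Because $\psi$ and $\varphi$ are bounded, $D_\A\psi$ and $D_\A\varphi$
are square integrable. The second term of \eqref{Ell} vanishes whenever
$\varphi=\theta\psi$ with $\theta$ a real function.

\begin{lemma}\label{Res}
Let $\A\in\V$, $\lambda>0$ and $g\in\cL^\infty$ with $|g|\le1$. There is
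$\psi$ such that $(\psi,\A,\lambda(g-\psi))$ is admissible.
\end{lemma}

\begin{proof}
Let $Y=\{\varphi\in\cL^2:D_\A\varphi\in(\cL^2)^3\}$, a real Hilbert
space under the graph norm. Its elements lie in $W^{1,1}$, since
$\A\varphi$ is integrable, and its bounded elements are exactly those of
$\cH^1$. By \eqref{dia} and $H^1\hookrightarrow L^4$, we have
$Y\hookrightarrow\cL^4$. The left side of \eqref{Ell} plus
$\lambda\ip\psi\varphi$ is therefore a bounded coercive form on $Y$. The
Lax--Milgram lemma gives $\psi\in Y$ satisfying \eqref{Ell}, with
$f=\lambda(g-\psi)$, for all $\varphi\in Y$.

Take $\varphi=\theta\psi$ with $\theta=(1-1/|\psi|)_+$. Then
$\nabla\theta=1_{\{|\psi|>1\}}|\psi|^{-2}\nabla|\psi|$, so
$D_\A\varphi=\theta D_\A\psi+\frac i\kappa\psi\nabla\theta$ is square
integrable. By \eqref{dia},
$$
0\le\int_\Omega\Big(\theta|D_\A\psi|^2
+\kappa^{-2}|\psi|\,\nabla|\psi|\cdot\nabla\theta\Big)\d x
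=\lambda\ip{g-\psi}{\theta\psi}\le-\lambda\|(|\psi|-1)_+\|^2 .
$$
Thus $|\psi|\le1$, and so $\psi\in\cH^1$.
\end{proof}

The next lemma takes the place of all embedding theorems for $\V$.

\begin{lemma}\label{Cacc}
If $(\psi,\A,f)$ is admissible, then
$$
\|wD_\A\psi\|\le C(1+\|f\|)\|w\|_{H^1}\qquad\text{for all }w\in H^1.
$$
\end{lemma}

\begin{proof}
By truncation and Fatou's lemma we may assume that $w$ is bounded. Take
$\varphi=w^2\psi$ in \eqref{Ell}. Since
$D_\A\varphi=w^2D_\A\psi+\frac{2i}\kappa w\psi\nabla w$ and $|\psi|\le1$,
$$
\|wD_\A\psi\|^2\le\frac2\kappa\|wD_\A\psi\|\,\|\nabla w\|
+\|f\|\,\|w\|_{L^4}^2 .
$$
Now use Young's inequality and $H^1\hookrightarrow L^4$.
\end{proof}

\begin{lemma}\label{Comp}
Let $(\psi_j,\A_j,f_j)$, $j=1,2$, be admissible. Put
$\bP_j=D_{\A_j}\psi_j$, $\J_j={\rm Re}(\psi_j^*\bP_j)$, and
\begin{gather*}
e=\psi_1-\psi_2,\qquad \E=\A_1-\A_2,\qquad \Q=\bP_1-\bP_2,\\
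R=(1+\|f_1\|)(\|\Q\|+\|e\|+\|\E\|).
\end{gather*}
Then
$$
\|\J_1-\J_2\|\le CR\qquad\text{and}\qquad
\|\Q\|^2\le\ip{f_1-f_2}{e}+CR\|\E\| .
$$
\end{lemma}

\begin{proof}
We have $D_{\A_1}e=\Q-\psi_2\E$ and $D_{\A_2}e=\Q-\psi_1\E$. By
\eqref{dia} and Lemma \ref{Cacc} with $w=|e|$,
\begin{equation}\label{key}
\|\Q\|+\|D_{\A_1}e\|+\|e\bP_1\|\le CR .
\end{equation}
The first claim follows, as $\J_1-\J_2={\rm Re}(e^*\bP_1+\psi_2^*\Q)$.

Test both equations \eqref{Ell} with $e$ and subtract. The first terms give
$$
\ip{\bP_1}{\Q-\psi_2\E}-\ip{\bP_2}{\Q-\psi_1\E}
=\|\Q\|^2+\ip{\E}{e^*\bP_1-\psi_1^*\Q}.
$$
Since $\ip{ie\nabla\cdot\A_2}{e}=0$ and $\E\cdot{\bf n}=0$, the second
terms give
$$
-\eta\kappa\ip{i\psi_1\nabla\cdot\E}{e}
=\eta\kappa\ip{\E}{i\nabla(\psi_1e^*)}
=\eta\kappa^2\ip{\E}{e^*\bP_1-\psi_1(D_{\A_1}e)^*}.
$$
The sum of these two expressions equals $\ip{f_1-f_2}e$. By \eqref{key},
both pairings with $\E$ are at most $CR\|\E\|$ in absolute value.
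\end{proof}

The last lemma reduces what has to be checked in Definition \ref{Def}.

\begin{lemma}\label{Red}
Let $(\psi,\A)$ satisfy \eqref{init} and \eqref{reg1}. Suppose that
\eqref{V1}--\eqref{V2} hold for the test functions $\chi(t)\varphi(x)$
and $\chi(t)\ba(x)$, where $\chi\in C[0,T]$,
$\varphi\in\cH^1\cap\cL^\infty$ and $\ba\in\V$. Put
$f=G(\psi)-\eta\partial_t\psi$ and $\J={\rm Re}(\psi^*D_\A\psi)$. Then,
for a.e.\ $t$, the triple $(\psi,\A,f)$ is admissible and
\begin{equation}\label{Aeq}
\ip{\partial_t\A+\J}{\ba}+b(\A,\ba)=\ip{\bH}{\nabla\times\ba}
\qquad\text{for all }\ba\in\V.
\end{equation}
Moreover, $(\psi,\A)$ is a weak solution.
\end{lemma}

\begin{proof}
For the statements at a.e.\ $t$, let $\ba$ and $\varphi$ run through
countable dense subsets of $\V$ and of $\{\varphi\in\cH^1:|\varphi|\le1\}$.
The product $\A\varphi$ passes to the limit in $L^2$ by dominated
convergence.

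For any $\varphi\in\cH^1$, Lemma \ref{Cacc} with $w=|\varphi|$ gives
$$
\int_\Omega|D_\A\psi|\,|D_\A\varphi|\d x
\le C\big(\|D_\A\psi\|+(1+\|f\|)\|\A\|\big)\|\varphi\|_{\cH^1},
$$
and the coefficient on the right belongs to $L^2(0,T)$. By density,
\eqref{Ell} extends to all $\varphi\in\cH^1$. Integration in time now
gives \eqref{V1}--\eqref{V2} for all test functions.

It remains to prove \eqref{reg2}. Let $\Pi$ be the orthogonal projection
of $\bL^2$ onto its closed subspace $\nabla H^1$. For
${\bf v}\in C_c^\infty(\Omega)^3$, the field $\Pi{\bf v}$ is curl-free,
while $(I-\Pi){\bf v}$ is divergence-free with zero normal trace. So both
lie in $\V$. Using them in \eqref{Aeq}, with
$\F=\partial_t\A+\J\in L^2(0,T;\bL^2)$, we obtain
$$
\nabla(\nabla\cdot\A)=\Pi\F,\qquad
\nabla\times(\nabla\times\A-\bH)=-(I-\Pi)\F
$$
in the sense of distributions. This proves \eqref{reg2}.
\end{proof}

\subsection{Construction of approximating solutions}

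Assume that \eqref{Normal} has a solution $\B\in\X$. Let
$\tau=T/N\le\eta/2$ and $t_n=n\tau$. We construct functions $\psi^n$ and
a field $\A_\tau=\B+\U_\tau$, starting from $\psi^0=\psi_0$, $\A^0=\A_0$
and $\U_\tau(0)=0$. Step $n=1,\dots,N$ consists of two linear problems.

First put $\A^n=\A_\tau(t_{n-1})\in\V$, and choose $\psi^n$ so that
\begin{equation}\label{Scheme}
(\psi^n,\A^n,f^n)\ \text{ is admissible},\qquad
f^n=G(\psi^{n-1})-\eta\,\frac{\psi^n-\psi^{n-1}}\tau .
\end{equation}
This is possible by Lemma \ref{Res} with $\lambda=\eta/\tau$ and
$g=\psi^{n-1}+\frac\tau\eta G(\psi^{n-1})$. Indeed, with
$r=|\psi^{n-1}|\le1$ we have $|g|\le r+\frac12(1-r^2)\le1$.

Next put $\bP^n=D_{\A^n}\psi^n$ and $\J^n={\rm Re}((\psi^n)^*\bP^n)$, and
continue $\U_\tau$ to $[t_{n-1},t_n]$ by Lemma \ref{Lin} with $\F=-\J^n$.

Let $\psi_\tau$ be the piecewise linear function with
$\psi_\tau(t_n)=\psi^n$. Let $\bar\psi_\tau,\bar\A_\tau,f_\tau,\J_\tau$
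be the step functions equal to $\psi^n,\A^n,f^n,\J^n$ on $(t_{n-1},t_n)$.
Then $(\bar\psi_\tau,\bar\A_\tau,f_\tau)$ is admissible for a.e.\ $t$,
and $\A_\tau$ satisfies \eqref{Aeq} with $\J=\J_\tau$.

\begin{lemma}\label{Bound}
The approximating solutions satisfy
\begin{equation}\label{unif}
\|\A_\tau\|_\X+\|\partial_t\psi_\tau\|_{L^2(0,T;\cL^2)}
+\max_n\|\psi^n\|_{\cH^1}\le C
\end{equation}
and, for a.e.\ $t$,
\begin{equation}\label{defect}
\|\bar\psi_\tau-\psi_\tau\|+\|\bar\A_\tau-\A_\tau\|
+\|f_\tau+\eta\partial_t\psi_\tau-G(\psi_\tau)\|\le C\sqrt\tau .
\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{Scheme} with $\psi^n$ gives
$\|\bP^n\|^2\le|\Omega|-\frac\eta{2\tau}(\|\psi^n\|^2-\|\psi^{n-1}\|^2)$.
Hence $\tau\sum_{n=0}^N\|\bP^n\|^2\le C$, where $\bP^0=D_{\A_0}\psi_0$.
As $|\J^n|\le|\bP^n|$, Lemma \ref{Lin} yields $\|\A_\tau\|_\X\le C$. In
particular,
$$
\|\A^n\|_\V\le C,\qquad
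\sum_{n=1}^N\|\A^n-\A^{n-1}\|^2
\le\tau\|\partial_t\A_\tau\|_{L^2(0,T;\bL^2)}^2\le C\tau .
$$
Now test with $d^n=\psi^n-\psi^{n-1}$. Since
$2\ip{\bP^n}{D_{\A^n}d^n}\ge\|\bP^n\|^2-\|D_{\A^n}\psi^{n-1}\|^2$,
$$
\frac{2\eta}\tau\|d^n\|^2+\|\bP^n\|^2
\le\|D_{\A^n}\psi^{n-1}\|^2+C\|d^n\| .
$$
We have $D_{\A^n}\psi^{n-1}=\bP^{n-1}+(\A^n-\A^{n-1})\psi^{n-1}$, so
Young's inequality gives
$$
\frac\eta\tau\|d^n\|^2+\|\bP^n\|^2-\|\bP^{n-1}\|^2
\le\tau\|\bP^{n-1}\|^2+(1+\tau^{-1})\|\A^n-\A^{n-1}\|^2+C\tau .
$$
The right side has a bounded sum over $n$. Together with
$\|\nabla\psi^n\|\le\kappa(\|\bP^n\|+\|\A^n\|)$, this proves \eqref{unif}.

By \eqref{unif}, $\psi_\tau$ and $\A_\tau$ vary by at most $C\sqrt\tau$
in $L^2$ over one step. The last term in \eqref{defect} is
$\|G(\psi^{n-1})-G(\psi_\tau)\|$, so \eqref{defect} follows.
\end{proof}

\subsection{Existence of a weak solution}

Take two step sizes $\sigma\le\tau$ and put
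\begin{gather*}
u=\psi_\tau-\psi_\sigma,\qquad \W=\A_\tau-\A_\sigma,\\
y=\eta\|u\|^2+\|\W\|^2+\tau,\qquad
m=1+\|\partial_t\psi_\tau\|+\|\partial_t\psi_\sigma\| .
\end{gather*}
Apply Lemma \ref{Comp} to $(\bar\psi_\tau,\bar\A_\tau,f_\tau)$ and
$(\bar\psi_\sigma,\bar\A_\sigma,f_\sigma)$. By \eqref{defect},
$$
\|e\|+\|\E\|+\|f_\tau-f_\sigma+\eta\partial_tu\|\le C\sqrt y,
\qquad R\le Cm(\|\Q\|+\sqrt y).
$$
Also $\|e-u\|\le\tau m$ and $\|\partial_tu\|\le m$, so
$\ip{f_\tau-f_\sigma}{e}\le-\eta\ip{\partial_tu}{u}+Cm^2y$.
Testing the difference of the two equations \eqref{Aeq} with $\W$ gives
$\ip{\partial_t\W}{\W}\le\|\J_\tau-\J_\sigma\|\,\|\W\|$. The two
inequalities of Lemma \ref{Comp} therefore yield
\begin{equation}\label{Gron}
\frac12y'+\|\Q\|^2\le Cm(\|\Q\|+\sqrt y)\sqrt y+Cm^2y
\le\|\Q\|^2+Cm^2y .
\end{equation}
Since $y(0)=\tau$ and $\int_0^Tm^2\d t\le C$, Gronwall's inequality gives
$y\le C\tau$ on $[0,T]$.

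Thus $(\psi_\tau,\A_\tau)$ converges in $C([0,T];\cL^2\times\bL^2)$ as
$\tau\to0$. Call the limit $(\psi,\A)$. By \eqref{defect},
$(\bar\psi_\tau,\bar\A_\tau)$ has the same limit. By \eqref{unif}, the
limit satisfies \eqref{init} and \eqref{reg1}, and
$$
\partial_t\psi_\tau,\quad\nabla\bar\psi_\tau,\quad\partial_t\A_\tau,\quad
\nabla\times\A_\tau,\quad\nabla\cdot\A_\tau,\quad\nabla\cdot\bar\A_\tau
$$
converge weakly in $L^2(\Omega\times(0,T))$ to the corresponding
derivatives of $\psi$ and $\A$. The functions $\bar\psi_\tau$ are
uniformly bounded and converge in measure, so multiplication by them
preserves weak $L^2$ convergence. Hence, weakly in
$L^2(\Omega\times(0,T))$,
\begin{gather*}
D_{\bar\A_\tau}\bar\psi_\tau\rightharpoonup D_\A\psi,\qquad
\J_\tau\rightharpoonup{\rm Re}(\psi^*D_\A\psi),\\
\bar\psi_\tau\nabla\cdot\bar\A_\tau\rightharpoonup\psi\nabla\cdot\A,\qquad
f_\tau\rightharpoonup G(\psi)-\eta\partial_t\psi .
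\end{gather*}
For $\varphi\in\cH^1\cap\cL^\infty$, we have
$D_{\bar\A_\tau}\varphi\to D_\A\varphi$ strongly. We can therefore
multiply \eqref{Ell} and \eqref{Aeq} for the approximating solutions by
$\chi(t)$, integrate, and let $\tau\to0$. By Lemma \ref{Red},
$(\psi,\A)$ is a weak solution.

Conversely, let $(\psi,\A)$ be a weak solution, and let $\U$ be given by
Lemma \ref{Lin} with $\U_0=0$ and $\F=-{\rm Re}(\psi^*D_\A\psi)$. Then
$\B=\A-\U\in\X$ solves \eqref{Normal}. This proves the existence
criterion in (ii).

We finally check the criterion in the cases listed in (i). If
$\bH\in H^1(0,T;\bL^2)$, in particular if $\bH$ is static, the Riesz
representation theorem gives ${\bf Z}\in H^1(0,T;\V)$ with
$$
\ip{\bf Z}{\ba}+b({\bf Z},\ba)=\ip{\bH}{\nabla\times\ba}
\qquad\text{for all }\ba\in\V .
$$
Take $\B={\bf Z}+\U$, where $\U$ is given by Lemma \ref{Lin} with
$\U_0=\A_0-{\bf Z}(0)$ and $\F={\bf Z}-\partial_t{\bf Z}$. If
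$\bH\times{\bf n}=0$, then
$\ip{\bH}{\nabla\times\ba}=\ip{\nabla\times\bH}{\ba}$, and Lemma
\ref{Lin} solves \eqref{Normal} directly.

\subsection{Uniqueness of the weak solution}

Let $(\psi_j,\A_j)$, $j=1,2$, be weak solutions. By Lemma \ref{Red}, they
satisfy \eqref{Aeq}, and Lemma \ref{Comp} applies at a.e.\ $t$ with
$f_j=G(\psi_j)-\eta\partial_t\psi_j$. Put $y=\eta\|e\|^2+\|\E\|^2$ and
$m=1+\|\partial_t\psi_1\|\in L^2(0,T)$. Then
$$
\ip{f_1-f_2}{e}\le-\eta\ip{\partial_te}{e}+Cy,\qquad
\ip{\partial_t\E}{\E}\le\|\J_1-\J_2\|\,\|\E\| ,
$$
and $R\le Cm(\|\Q\|+\sqrt y)$. So \eqref{Gron} holds again, now with
$y(0)=0$, and Gronwall's inequality gives $y\equiv0$. This completes the
proof of Theorem \ref{Main}. \qed

\section{Proof of Proposition \ref{Counter}}\label{SecCounter}

The functional $\ell(\ba)=\ip{\bH_0}{\nabla\times\ba}$ is continuous on
$\V$ and vanishes on $C_c^\infty(\Omega)^3$. It is not zero, since
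$(I-\Pi)(\bH_0\times x)$ lies in $\V$ and has curl $2\bH_0$. As
$C_c^\infty(\Omega)^3$ is dense in $\bL^2$, the functional $\ell$ is
unbounded with respect to the $\bL^2$ norm.

Let $M$ be the self-adjoint operator associated with $b$. Its domain is
dense in $\V$, so it contains fields $\ba_k$ with $\|\ba_k\|=1$ and
$\ell(\ba_k)\ge k^3$. Choose strictly increasing positive integers
$n_k\ge\|M\ba_k\|$, and set
$$
\omega_k=\frac{\pi n_k}T,\qquad h(t)=\sum_{k=1}^\infty k^{-2}\cos(\omega_kt).
$$
The field $\bH=h(t)\bH_0$ is continuous, curl-free and divergence-free,
so it meets all the hypotheses of \cite{LY}. If a weak solution existed,
then \eqref{Normal} would have a solution $\B\in\X$. Take $\ba=\ba_k$
there, multiply by $\cos(\omega_kt)$, and integrate over $(0,T)$.
Integrating the term $b(\B,\ba_k)=\ip{\B}{M\ba_k}$ by parts in time, we get
\begin{align*}
\frac{Tk}2\le\frac{T\,\ell(\ba_k)}{2k^2}
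&=\int_0^T\Big\langle\partial_t\B,\ \cos(\omega_kt)\,\ba_k
-\frac{\sin(\omega_kt)}{\omega_k}\,M\ba_k\Big\rangle\d t\\
&\le\Big(1+\frac T\pi\Big)\int_0^T\|\partial_t\B\|\d t .
\end{align*}
This is impossible for large $k$. \qed

\end{document}
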